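\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cond}{Condition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bth}{\bar\theta}
\newcommand{\one}{\mathbf{1}}

\title{\bf A Short Proof of Optimal Membership Estimation\\ under Severe Degree Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many networks the node degrees range over several orders of magnitude. Ke and Wang proved that a spectral algorithm, Mixed-SCORE-Laplacian, estimates mixed memberships in such networks at the minimax rate, up to a factor $\sqrt{\log n}$. The hard part of their proof is an entry-wise analysis of the eigenvectors of the regularized Laplacian. We replace that analysis by one deterministic lemma and one conditional use of Bernstein's inequality. The lemma rests on an exact identity: after a node is deleted, the degree-rescaled eigenvectors solve the new eigen-equation up to an explicit residual, carried essentially by the neighbors of that node. We recover the eigenvector bounds and the node-wise error bounds with the same rates and the same signal condition, for a growing number of communities and arbitrary degree heterogeneity. We also obtain the lower bound from a single hypercube, with no restriction on the shape of the degree distribution.
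\end{abstract}

\section{Introduction}

A node of a social network often belongs in part to several communities. Given the adjacency matrix $A$ of an undirected network with $n$ nodes and $K$ communities, mixed membership estimation asks for probability vectors $\pi_1,\ldots,\pi_n\in\mathbb R^K$ that record these affiliations. A node with few edges reveals little about its $\pi_i$, so the attainable accuracy should depend on the whole degree distribution.

Ke and Wang \cite{KW} determined this dependence in the degree-corrected mixed membership (DCMM) model. Their main theorem \cite[Theorem 4.2]{KW} bounds the error of Mixed-SCORE-Laplacian (MSL) at every node. It rests on row-wise bounds for Laplacian eigenvectors \cite[Theorem 4.1]{KW}, and it is matched by a minimax lower bound \cite[Theorem 2.1]{KW}. We give short proofs of all three results.

The main saving is in the eigenvector bounds. The proof in \cite{KW} attaches two auxiliary matrices to each node. It uses three coupled lemmas for the first eigenvector, and three more, with four node-dependent rotations, for the others. We compare the network only with the network in which one node has lost its edges. The comparison, Lemma~\ref{lem:delete}, holds for every graph with a spectral gap, treats all $K$ eigenvectors together, and involves no probability. A bound on each row of the noise follows (Lemma~\ref{lem:noise}), and this gives the theorem.

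For the lower bound, \cite{KW} uses Varshamov--Gilbert packings, two cases, and a technical class of degree distributions. We test one coordinate at a time by Assouad's method \cite{Assouad}, which needs none of these.

Our statements make explicit some boundedness assumptions that \cite{KW} uses in its proofs (Sections~\ref{sec:cond} and~\ref{sec:LB}). We also correct the permitted range of one tuning constant, because the range given in \cite{KW} admits a counterexample (Remark~\ref{rmk:gamma}). Beyond textbook facts, we quote only the matrix Bernstein inequality, the Davis--Kahan theorem, and the standard error bound for successive projection.

\subsubsection*{Related literature}

Our argument is a form of the leave-one-out method \cite{ZB,CFMW,AFWZ}. Zeroing a row and a column, and absorbing a maximal row norm at the end, both come from that literature. The closest work besides \cite{KW} is that of Deng, Ling and Strohmer \cite{DLS}, who apply leave-one-out to the normalized Laplacian of a symmetric two-block model by viewing it as a generalized eigenproblem. We adopt this view. Degree-weighted row norms also appear in \cite{KW}. Our contribution is the deterministic estimate of Lemma~\ref{lem:delete}, and the observation that it gives the required rate at nodes of every degree.

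Other entry-wise results for Laplacians include \cite{SWZ}, on exact clustering, and the limit theorems of \cite{FFLYY,PH}. The latter two require the largest expected degree to be comparable to the average, and the average to exceed a higher power of $\log n$. They therefore do not cover the present setting.

The simplex geometry behind MSL is due to Jin, Ke and Luo \cite{JKL}, and Appendix~\ref{app:MSL} follows the outline of \cite{JKL,KW}. Concentration of the regularized Laplacian by a matrix Bernstein bound is standard; see \cite{QR}. Our least-favorable memberships have the form used in \cite{KW}, which builds on \cite{JK}. The technical class and the case distinction of \cite{KW} persist in the later work \cite{CCN}.

Section~\ref{sec:model} gives the model and the lower bound, Section~\ref{sec:alg} the algorithm, and Section~\ref{sec:main} the upper bounds. Section~\ref{sec:proof} proves the eigenvector bounds, and Section~\ref{sec:disc} is a short discussion. The appendices contain the remaining proofs.

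\section{The model, the conditions, and the lower bound}\label{sec:model}

\subsection{The DCMM model}

Let $K\ge2$, $\Pi=[\pi_1,\ldots,\pi_n]'$, and $\Theta=\diag(\theta_1,\ldots,\theta_n)$, where the $\theta_i>0$ have mean $\bth$ and maximum $\theta_{\max}$. Let $P\in\mathbb R^{K\times K}$ be symmetric, nonnegative and nonsingular, with unit diagonal. Put $\Omega=\Theta\Pi P\Pi'\Theta$. The matrix $A$ is symmetric with zero diagonal, and its entries $A_{ij}\sim\mathrm{Bernoulli}(\Omega_{ij})$, $i<j$, are independent. Node $i$ is \emph{pure} in community $k$ if $\pi_i=e_k$. All parameters, including $K$, may depend on $n$.

Let $d_i$ be the degrees, $\bar d$ their mean, and $h_i=d_i+\bar d$. Define
\[
H=\diag(h_1,\ldots,h_n),\quad H_0=\E H,\quad L=H^{-1/2}AH^{-1/2},\quad L_0=H_0^{-1/2}\Omega H_0^{-1/2}.
\]
Eigenvalues are listed by decreasing magnitude, with the Perron root first. The separation of the communities is measured by
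\[
\beta_n=|\lambda_K(PG)|,\qquad\text{where}\quad G=K\,\Pi'\Theta H_0^{-1}\Theta\Pi .
\]

\subsection{Regularity conditions}\label{sec:cond}

Fix constants $c_0\in(0,1)$ and $c_4>0$, and write $s_k=\sum_i\theta_i\pi_i(k)$.

\begin{cond}\label{cond}
\begin{itemize}
\item[(a)] The eigenvalues of $G$ lie in $[c_0,1/c_0]$, and $s_k\ge c_0n\bth/K$ for all $k$.
\item[(b)] $\max_{k\ne1}\lambda_k(PG)\le(1-c_0)\lambda_1(PG)$. The row sums of $P$ are at least $c_0K$, and its entries are at most $1/c_0$.
\item[(c)] The first right eigenvector $\eta_1$ of $PG$ is positive, with $\min_k\eta_1(k)\ge c_0\max_k\eta_1(k)$.
\item[(d)] Every community contains a pure node with $\theta_i\ge c_4\bth$.
\end{itemize}
\end{cond}

This is \cite[Condition 2.1]{KW}, with one constant $c_0$ in place of $c_1,c_2,c_3$. The upper bound on the entries of $P$ is not listed there, but it is used in the proof of \cite[Lemma D.2]{KW} to obtain $\E d_i\le Cn\bth\theta_i$.

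\subsection{A lower bound for every degree profile}\label{sec:LB}

The loss is $\mathcal L(\hat\Pi,\Pi)=\min_\Gamma n^{-1}\sum_i\|\Gamma\hat\pi_i-\pi_i\|_1$, where $\Gamma$ ranges over permutation matrices. Define
\[
err_n(\theta)=\frac1n\sum_{i=1}^n\tau_i,\qquad
\tau_i=\min\Biggl\{\frac{K^{3/2}}{\beta_n\sqrt{n\bth(\bth\wedge\theta_i)}},\ 1\Biggr\}.
\]
In the next theorem $\beta_n>0$ is a prescribed number, and $\mathcal Q_n(\theta)$ is the set of $(\Pi,P)$ that satisfy Condition~\ref{cond} and $|\lambda_K(PG)|\ge\beta_n$.

\begin{thm}[Lower bound]\label{thm:LB}
Fix $a\in(0,1/8)$, and let $c_0,c_4$ be small enough in terms of $a$. Suppose that $\theta_i\theta_j\le1$ for $i\ne j$, that $\max\{\bth\theta_{\max},\beta_n\}\le1-8a$, and that $K^3/(n\bth^2\beta_n^2)\to0$. Then there is $C_1=C_1(a)>0$ such that, for large $n$,
\[
\inf_{\hat\Pi}\ \sup_{(\Pi,P)\in\mathcal Q_n(\theta)}\E\mathcal L(\hat\Pi,\Pi)\ge C_1\,err_n(\theta).
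\]
\end{thm}

The proof in \cite[Appendices G and H]{KW} has side conditions of the same kind. It keeps $\beta_n$ and the perturbed edge probabilities away from $1$, and it verifies Condition~\ref{cond} for suitable constants. The restriction of $\theta$ to the class in \cite[Definition 2.2]{KW} is not needed here.

\section{The Mixed-SCORE-Laplacian algorithm}\label{sec:alg}

Let $(\hat\lambda_k,\hat\xi_k)$, $k\le K$, be the leading eigenpairs of $L$. The algorithm of \cite{KW} has tuning constants $c,\gamma>0$ and four steps.
\begin{enumerate}
\item \emph{Embedding.} Put $\hat r_i=(\hat\xi_2(i),\ldots,\hat\xi_K(i))'/\hat\xi_1(i)$.
\item \emph{Trimming.} Let $\hat S=\{i:d_i\ge cK\hat\lambda_K^{-2}\log n\}$ and $\hat S^*=\{i\in\hat S:d_i\ge\gamma\bar d\}$. For $i\notin\hat S$, output $\hat\pi_i=\one_K/K$.
\item \emph{Vertex hunting.} Apply successive projection to the points $(1,\hat r_i')'$, $i\in\hat S^*$. That is, select $K$ times the point farthest from the linear span of those already selected. Call the selected points $(1,\hat v_k')'$.
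\item \emph{Memberships.} Put $\hat b(k)=[\hat\lambda_1+\hat v_k'\diag(\hat\lambda_2,\ldots,\hat\lambda_K)\hat v_k]^{-1/2}$. For $i\in\hat S$, solve $\sum_k\hat w_i(k)(1,\hat v_k')=(1,\hat r_i')$, and output the probability vector $\hat\pi_i$ with entries proportional to $\max\{\hat w_i(k)/\hat b(k),0\}$.
\end{enumerate}
Any $\hat\pi_i$ that these steps leave undefined is set to $\one_K/K$.

\section{Eigenvector bounds, node-wise errors, and optimality}\label{sec:main}

Let $(\lambda_k,\xi_k)$, $k\le K$, be the leading eigenpairs of $L_0$. Write $\Xi=[\xi_1,\ldots,\xi_K]=[\xi_1,\Xi_1]$ and $\Lambda=\diag(\lambda_1,\ldots,\lambda_K)$, and define $\hat\Xi,\hat\Xi_1,\hat\Lambda$ likewise from $L$.

\begin{thm}[Row-wise eigenvector bounds]\label{thm:eig}
Assume Condition~\ref{cond}(a)--(c) and $K^3\log n/(n\bth^2\beta_n^2)\to0$. With probability $1-o(n^{-3})$, there are a sign $\omega$ and an orthogonal matrix $O_1$ such that, for all $i$,
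\[
|\omega\hat\xi_1(i)-\xi_1(i)|\le C\kappa_i,\qquad
\|e_i'(\hat\Xi_1O_1-\Xi_1)\|\le CK\beta_n^{-1}\kappa_i,
\]
where
\[
\kappa_i=\sqrt{\frac{K\theta_i\log n}{n^2\bth^3}}\Biggl(1+\sqrt{\frac{\log n}{n\bth\theta_i}}\Biggr).
\]
\end{thm}

\begin{thm}[Node-wise errors and rate-optimality]\label{thm:MSL}
Under the assumptions of Theorem~\ref{thm:eig}, suppose that for some constant $\gamma_0>\gamma$,
\begin{equation}\label{eq:pure}
\text{every community contains a pure node with }\E d_i\ge\gamma_0\,\E\bar d .
\end{equation}
This holds under Condition~\ref{cond}(d) whenever $\gamma<c_0^3c_4$. Then, with probability $1-o(n^{-3})$, there is a permutation matrix $\Gamma$ such that the output of MSL satisfies, for all $i$,
\[
\|\Gamma\hat\pi_i-\pi_i\|_1\le C\min\Biggl\{\sqrt{\frac{K^3\log n}{n\bth(\bth\wedge\theta_i)\beta_n^2}},\ 1\Biggr\}.
\]
Moreover, $\E\mathcal L(\hat\Pi,\Pi)\le C\,err_n(\theta)\sqrt{\log n}$.
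\end{thm}

\begin{rmk}\label{rmk:gamma}
In \cite{KW} the requirement on $\gamma$ is $\gamma<c_4$. This implies \eqref{eq:pure} when $\E d_i/\E\bar d\sim\theta_i/\bth$, but it is not sufficient in general. Take $K=2$, $P_{12}=0.1$, all $\theta_i=1/2$, and all nodes pure, with a tenth of them in community 1. Then $c_4=1$ and $\beta_n\asymp1$, while $\E d_i/\E\bar d\to0.19/0.838$ in community 1. For $\gamma=1/2$, with high probability $\hat S^*$ misses this community. Both vertices are then nodes of community 2, and one of these two nodes has error at least $1$. Hypothesis \eqref{eq:pure} says only that trimming leaves a pure node in each community.
\end{rmk}

\section{Proof of Theorem~\ref{thm:eig}: deleting one node}\label{sec:proof}

\subsection{Notation and standard estimates}

We write $X_i$ for the $i$th row of $X$, and similarly for $W,N,\Delta$ below. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{2\to\infty}$ are the operator norm, the Frobenius norm and the largest row norm. Constants in $\lesssim$ and $\asymp$ depend only on the fixed constants of the theorem, and $n$ is large. Put $W=A-\E A$ and
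\[
\ell=\log n,\quad \mu_i=n\bth\theta_i,\quad \mu=n\bth^2,\quad
\eps=\sqrt{\ell/\mu},\quad \lambda=\beta_n/K,\quad \delta=\sqrt K\eps/\lambda .
\]
The signal assumption says that $\delta\to0$. The next two lemmas are routine and are proved in Appendix~\ref{app:aux}.

\begin{lem}\label{lem:pop}
Under the assumptions of Theorem~\ref{thm:eig}:
\begin{itemize}
\item[(i)] $\lambda_1\asymp1$ and $|\lambda_K|=\lambda\lesssim K^{-1/2}$. In particular, $K\eps\lesssim\delta$ and $\ell=o(\mu)$.
\item[(ii)] $\Omega_{ii}\lesssim\mu_i/\sqrt\mu$ and $(c_0^2-o(1))\mu_i\le\E d_i\le\mu_i/c_0$. Hence $\E h_i\asymp\mu_i+\mu$.
\item[(iii)] $\Xi=H_0^{-1/2}\Theta\Pi B$, where $B\Lambda B'=P$ and all singular values of $B$ are $\asymp\sqrt K$. For a suitable sign of $\xi_1$, all entries of the first column $b$ of $B$ are positive and $\asymp1$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:conc}
Under the same assumptions, the following hold with probability $1-o(n^{-3})$.
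\begin{itemize}
\item[(i)] For all $i$, $|d_i-\E d_i|\lesssim\sqrt{\ell(\mu_i+\ell)}$, and both $h_i/\E h_i$ and $\bar d/\E\bar d$ are $1+O(\eps)$.
\item[(ii)] $\|L-L_0\|\lesssim\eps$, $\hat\lambda_1\asymp1$, $|\hat\lambda_K|\asymp\lambda$, and $|\hat\lambda_K|-|\hat\lambda_{K+1}|\ge\lambda/2$.
\item[(iii)] For a suitable sign of $\hat\xi_1$ and an orthogonal matrix $O=\diag(1,O_1)$, we have $\|\hat\xi_1-\xi_1\|\lesssim\eps$ and $\|\hat\Xi O-\Xi\|\lesssim\eps/\lambda$.
\end{itemize}
\end{lem}

We fix these signs from now on. They do not affect the output of MSL.

\subsection{The difficulty, and a deterministic lemma that resolves it}

Rescale the eigenvectors by setting
\[
X=H^{-1/2}\hat\Xi,\qquad M=\|X\|_{2\to\infty},\qquad\text{so that}\qquad AX=HX\hat\Lambda .
\]
We need to bound $W_iX$. The obstacle is that $X$ depends on $W_i$, through both $A$ and $H$. However, the equation $AX=HX\hat\Lambda$ is linear in the edges, so the effect of erasing those at node $i$ can be written down exactly.

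Fix $i$ and let $J=I_n-e_ie_i'$. The graph $A^*=JAJ$ has the same $n$ nodes, with node $i$ isolated. Let $H^*,L^*,\lambda_k^*,\Xi^*,X^*$ be computed from $A^*$ just as $H,L,\hat\lambda_k,\hat\Xi,X$ are computed from $A$.

\begin{lem}[Deleting a node]\label{lem:delete}
Let $A$ be any nonempty graph with $g:=|\hat\lambda_K|-|\hat\lambda_{K+1}|\ge20/\sqrt{\bar d}$. For each node $i$ there is a $K\times K$ matrix $T$, with singular values in $[1/2,1]$, such that
\[
\|JX-X^*T\|_F\le M\sqrt{d_i/\bar d}.
\]
\end{lem}

\begin{proof}
The matrices $L$ and $L^*$ are similar to substochastic matrices, so their norms are at most $1$. In particular $g\le1$ and $\bar d\ge400$. We have $H^*\succeq(\bar d-2)I_n$, and
\[
t_j:=h_j-h_j^*=A_{ij}+2d_i/n\in[0,3]\qquad(j\ne i).
\]

\emph{The gap survives.} Let $V$ be diagonal, with $V_{jj}=(h_j^*/h_j)^{1/2}$ for $j\ne i$ and $V_{ii}=1$. Then $\|V\|\le1$, $\|V-I_n\|\le3/\bar d$ and $JLJ=VL^*V$. Also $\|Le_i\|^2=\sum_jA_{ij}/(h_ih_j)\le1/\bar d$. Therefore
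\[
\|L-L^*\|\le2/\sqrt{\bar d}+6/\bar d\le g/4 .
\]
By Weyl's inequality, $\lambda_K^*\ne0$ and $|\hat\lambda_K|-|\lambda_{K+1}^*|\ge g/2$. Let $\mathcal P=I_n-\Xi^*\Xi^{*\prime}$. Every $n\times K$ matrix $Z$ satisfies $\mathcal PZ\hat\Lambda=L^*\mathcal PZ-\mathcal P(L^*Z-Z\hat\Lambda)$. Hence, in both the operator and the Frobenius norm,
\begin{equation}\label{eq:res}
\|\mathcal PZ\|\le(2/g)\,\|L^*Z-Z\hat\Lambda\| .
\end{equation}

\emph{The residual is explicit.} Let $\Delta=A^*JX-H^*JX\hat\Lambda$. Since $AX=HX\hat\Lambda$,
\begin{equation}\label{eq:identity}
\Delta_i=0,\qquad \Delta_j=t_jX_j\hat\Lambda-A_{ij}X_i\quad(j\ne i).
\end{equation}
Thus $\|\Delta_j\|\le2M(A_{ij}+d_i/n)$ and $\|\Delta\|_F\le4M\sqrt{d_i}$. Take $Z=(H^*)^{1/2}JX$ and $T=\Xi^{*\prime}Z$. Then $L^*Z-Z\hat\Lambda=(H^*)^{-1/2}\Delta$ and $JX-X^*T=(H^*)^{-1/2}\mathcal PZ$. By \eqref{eq:res},
\[
\|JX-X^*T\|_F\le\frac{8M\sqrt{d_i}}{g(\bar d-2)}\le M\sqrt{d_i/\bar d}.
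\]

\emph{$T$ is well conditioned.} Row $i$ of $\Xi^*$ vanishes because $\lambda_K^*\ne0$, so $T=\Xi^{*\prime}V\hat\Xi$ and $\|T\|\le1$. Applying \eqref{eq:res} to $\hat\Xi$ gives $\|\mathcal P\hat\Xi\|\le1/2$. The singular values of $\Xi^{*\prime}\hat\Xi$ are therefore at least $\sqrt3/2$, and those of $T$ are at least $\sqrt3/2-3/\bar d\ge1/2$.
\end{proof}

The equality $\Delta_i=0$ in \eqref{eq:identity} is what keeps the argument short. If row $i$ of $A$ is instead replaced by its mean, as in \cite{KW}, the residual contains essentially $W_iX$, the quantity to be bounded, and the estimates become coupled.

\begin{lem}[Rows of the noise]\label{lem:noise}
Under the assumptions of Theorem~\ref{thm:eig}, with probability $1-o(n^{-3})$,
\[
h_i^{-1/2}\|e_i'(A-\Omega)X\|\lesssim\eps M\sqrt{\mu_i+\ell}\qquad\text{for all }i.
\]
\end{lem}

\begin{proof}
Choose $X^*$ as a function of $A^*$ alone, with $X^*=0$ if $A^*=0$. Then $X^*$ is independent of $W_i$, and $\sum_j\E W_{ij}^2\lesssim\mu_i$. Apply Bernstein's inequality \eqref{eq:bern} to $\sum_jW_{ij}X_j^*$, conditionally on $A^*$. With probability at least $1-n^{-5}$,
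\begin{equation}\label{eq:cond}
\|W_iX^*\|\lesssim\sqrt{\ell(\mu_i+\ell)}\,\|X^*\|_{2\to\infty}.
\end{equation}
Work on the event where this holds for all $i$ and the conclusions of Lemma~\ref{lem:conc} hold.

Lemma~\ref{lem:delete} applies, since $g\sqrt{\bar d}\gtrsim\lambda\sqrt\mu\to\infty$. Put $R=JX-X^*T$ and $\tilde M=M\sqrt{h_i/\bar d}$. Both $M$ and $\|R\|_F$ are at most $\tilde M$, so the rows of $X^*=(JX-R)T^{-1}$ have norm at most $4\tilde M$. As $W_{ii}=0$,
\[
e_i'(A-\Omega)X=W_iX^*T+W_iR-\Omega_{ii}X_i .
\]
Each term is $\lesssim\sqrt{\ell(\mu_i+\ell)}\,\tilde M$. For the first, use \eqref{eq:cond}. For the second, use $\|W_i\|^2\le d_i+\E d_i\lesssim\mu_i+\ell$. For the third, use $\Omega_{ii}M\lesssim M\mu_i/\sqrt\mu\lesssim\sqrt{\mu_i}\,\tilde M$. Finally, $\sqrt\ell\,\tilde M\asymp\eps M\sqrt{h_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eig}}

Work on the events of Lemmas~\ref{lem:conc} and~\ref{lem:noise}. Let $M_0=\sqrt K/(n\bth)$. Lemma~\ref{lem:pop} gives $\|e_i'\Xi\|\lesssim\sqrt K\theta_i/\sqrt{\mu_i}=M_0\sqrt{\mu_i}$. Since $L\hat\Xi=\hat\Xi\hat\Lambda$ and $(I_n-\Xi\Xi')L_0=0$,
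\begin{equation}\label{eq:dec}
\hat\Xi=\Xi\Xi'\hat\Xi+N\hat\Lambda^{-1},\qquad N=(I_n-\Xi\Xi')(L-L_0)\hat\Xi .
\end{equation}
The diagonal matrix $D=H_0^{1/2}H^{-1/2}$ satisfies $\|D-I_n\|\lesssim\eps$, and
\[
(L-L_0)\hat\Xi=(DL_0D-L_0)\hat\Xi+H^{-1/2}(A-\Omega)X .
\]
The $i$th rows of $DL_0D-L_0$ and of $\Xi\Xi'(L-L_0)$ have norm $\lesssim\eps\|e_i'\Xi\|$. Lemma~\ref{lem:noise} therefore gives
\begin{equation}\label{eq:N}
\|N_i\|\lesssim\eps(M_0+M)\sqrt{\mu_i+\ell}.
\end{equation}

Divide row $i$ of \eqref{eq:dec} by $\sqrt{h_i}\gtrsim\sqrt{\mu_i+\ell}$, and maximize over $i$. The result is $M\lesssim M_0+(\eps/\lambda)(M_0+M)$. As $\eps/\lambda\to0$, we get $M\lesssim M_0$. Since $\kappa_i=\eps M_0(\sqrt{\mu_i}+\sqrt\ell)$, both $\|N_i\|$ and $\eps\|e_i'\Xi\|$ are $\lesssim\kappa_i$. Now rewrite \eqref{eq:dec} as
\[
\hat\Xi O-\Xi=\Xi\Xi'(\hat\Xi O-\Xi)+N\hat\Lambda^{-1}O .
\]
By Lemma~\ref{lem:conc}, row $i$ of the right side has norm $\lesssim\kappa_i/\lambda=K\beta_n^{-1}\kappa_i$. Its first entry is at most $\|e_i'\Xi\|\,\|\hat\xi_1-\xi_1\|+\|N_i\|/\hat\lambda_1\lesssim\kappa_i$ in absolute value. These are the two claims. \qed

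\section{Discussions}\label{sec:disc}

Under severe degree heterogeneity, the rows of $\hat\Xi$ have errors of very different sizes. The proof shows that these sizes need not be followed through the leave-one-out step. That step involves only the single number $M$ and the degree of the deleted node. It also uses no feature of the DCMM model, so Lemma~\ref{lem:delete} is available for other random graphs with a spectral gap. The factor $\sqrt{\log n}$ between Theorems~\ref{thm:LB} and~\ref{thm:MSL} is the same as in \cite{KW}, and we do not remove it.

\appendix

\section{Standard estimates for the regularized Laplacian}\label{app:aux}

We use two published results.

\emph{Matrix Bernstein inequality} \cite[Theorem 1.6]{Tropp}. Let $Y_k$ be independent centered random matrices with at most $n$ rows and columns. Suppose that $\|Y_k\|\le u$ and that both $\|\sum_k\E Y_kY_k'\|$ and $\|\sum_k\E Y_k'Y_k\|$ are at most $v$. Then, for an absolute constant $C$, with probability at least $1-n^{-5}$,
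\begin{equation}\label{eq:bern}
\Bigl\|\sum_kY_k\Bigr\|\le C\bigl(\sqrt{v\ell}+u\ell\bigr).
\end{equation}

\emph{Weyl and Davis--Kahan} \cite{DK}. Suppose that some eigenvalues of a symmetric matrix lie in an interval, and the others are at distance at least $g$ from it. A symmetric perturbation of norm $\zeta\le g/4$ moves each eigenvalue by at most $\zeta$, and moves the spectral projectors of the two groups by at most $2\zeta/g$ in norm.

\begin{proof}[Proof of Lemma~\ref{lem:pop}]
Let $U=H_0^{-1/2}\Theta\Pi$, so that $L_0=UPU'$ and $U'U=G/K$.

(i) The nonzero eigenvalues of $L_0$ are those of $PG/K$. Both $\lambda_1^2$ and $K\lambda^2$ are at most $\|L_0\|_F^2\le\|U\|^4\|P\|_F^2\lesssim1$. The nonnegative matrix $PG$ has row sums at least $\sum_lP_{kl}G_{ll}\ge c_0^2K$, so $\lambda_1\ge c_0^2$.

(ii) We have $\sum_i\theta_i^2/\E h_i=\one_K'G\one_K/K\le1/c_0$ and $\E h_i\le2n$. Hence $\theta_i\lesssim\sqrt n$ and $\Omega_{ii}\lesssim\theta_i\sqrt n=\mu_i/\sqrt\mu$. Also, with $s=(s_1,\ldots,s_K)'$, the number $\E d_i+\Omega_{ii}=\theta_i\pi_i'Ps$ lies in $[c_0^2\mu_i,\mu_i/c_0]$.

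(iii) The matrices $\Xi$ and $U$ have the same column space, so $\Xi=UB$. From $\Xi'\Xi=I_K$ we get $BB'=KG^{-1}$, and from $\Xi\Lambda\Xi'=UPU'$ we get $B\Lambda B'=P$. The equation $L_0\xi_1=\lambda_1\xi_1$ gives $PGb=K\lambda_1b$. This eigenvalue is simple, so $b\propto\eta_1$. Since $\|b\|\asymp\sqrt K$, Condition~\ref{cond}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
(i) Inequality \eqref{eq:bern} gives $|d_i-\E d_i|\lesssim\sqrt{\ell(\mu_i+\ell)}\lesssim\eps(\mu_i+\mu)$ for all $i$. Averaging gives $|\bar d-\E\bar d|\lesssim\eps\mu$.

(ii) Write $H_0^{-1/2}WH_0^{-1/2}$ as a sum over pairs $i<j$. Each summand has norm $\lesssim1/\mu$. The variance matrix is diagonal, with entries at most $\sum_{j\ne i}\Omega_{ij}/(\E h_i\,\E h_j)\lesssim1/\mu$. By \eqref{eq:bern}, the sum has norm $\lesssim\eps$. Since also $\Omega_{ii}/\E h_i\lesssim\eps$, we obtain $\|H_0^{-1/2}AH_0^{-1/2}-L_0\|\lesssim\eps$. By (i), replacing $H_0$ with $H$ in the first term costs another $O(\eps)$. The eigenvalue claims follow from Weyl's inequality and $\eps=o(\lambda)$.

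(iii) Apply Davis--Kahan to $L_0$ twice: with the interval $\{\lambda_1\}$ and gap $c_0\lambda_1$, and with the interval $\{0\}$ and gap $\lambda$. This gives $\|\hat\xi_1\hat\xi_1'-\xi_1\xi_1'\|\lesssim\eps$ and $\|\hat\Xi\hat\Xi'-\Xi\Xi'\|\lesssim\eps/\lambda$. Subtracting, $\|\hat\Xi_1\hat\Xi_1'-\Xi_1\Xi_1'\|\lesssim\eps/\lambda$. Orthonormal bases of two subspaces can be aligned to within $\sqrt2$ times the distance between their projectors, and the claim follows.
\end{proof}

\section{Error rate of MSL: proof of Theorem~\ref{thm:MSL}}\label{app:MSL}

We use the following bound for successive projection \cite[Theorem 3]{GV}, in which $C_2$ is an absolute constant. Let $Q\in\mathbb R^{K\times K}$ have smallest singular value $\sigma>0$ and column norms at most $\chi\sigma$. Suppose that each input point is within $\zeta$ of $Qw_i$, where the $w_i$ are probability vectors that include $e_1,\ldots,e_K$. If $\zeta\le\sigma/(C_2\sqrt K\chi^2)$, then the selected points, suitably ordered, are within $C_2\chi^2\zeta$ of the columns of $Q$.

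By Lemma~\ref{lem:pop}(ii), $\E d_i/\E\bar d\ge(c_0^3-o(1))\theta_i/\bth$, which proves the sentence after \eqref{eq:pure}. From now on we work on the event used in the proof of Theorem~\ref{thm:eig}.

\emph{Trimming.} Put $\delta_i=\sqrt{K\ell/(\lambda^2(\mu\wedge\mu_i))}\ge\delta$. The target bound is $C(\delta_i\wedge1)$. Call $i$ \emph{regular} if $\delta_i\le c_*$, where $c_*\le1$ is a small constant. The implied constants in the estimates below do not depend on $c_*$. For other nodes, the trivial bound $2$ suffices.

A regular node has $\mu_i\ge K\ell/(c_*\lambda)^2\gtrsim\ell/c_*^2$. For small $c_*$, Lemma~\ref{lem:conc} then gives $d_i\asymp\mu_i$ and $i\in\hat S$. A node with $d_i\ge\gamma\bar d$ has $\mu\lesssim\mu_i+\ell$. Hence $\mu_i\gtrsim\mu$ and $\delta_i\lesssim\delta$, so it is regular. The pure nodes in \eqref{eq:pure} have $d_i=(1+o(1))\E d_i\ge\gamma\bar d$, so they belong to $\hat S^*$.

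\emph{Embedding.} Let $Q=B'\diag(b)^{-1}$, with columns $q_k$. Its singular values are $\asymp\sqrt K$. Define probability vectors by $w_i(k)=b(k)\pi_i(k)/(b'\pi_i)$, and put
\[
x_i=\Xi'e_i/\xi_1(i)=Qw_i,\qquad \hat x_i=O'\hat\Xi'e_i/\hat\xi_1(i)=O'(1,\hat r_i')'.
\]
Let $i$ be regular. Since $\xi_1(i)\asymp\theta_i/\sqrt{\mu_i+\mu}$ and $\ell\lesssim\mu_i$, we have $\kappa_i\lesssim\lambda\delta_i\,\xi_1(i)$. For small $c_*$, Theorem~\ref{thm:eig} thus gives $\hat\xi_1(i)\ge\xi_1(i)/2$ and
\[
\|\hat x_i-x_i\|\le\frac{\|e_i'(\hat\Xi O-\Xi)\|+|\hat\xi_1(i)-\xi_1(i)|\,\|x_i\|}{\hat\xi_1(i)}
\lesssim\delta_i+\lambda\sqrt K\delta_i\lesssim\delta_i .
\]

\emph{Vertex hunting.} Successive projection commutes with orthogonal maps. Apply the quoted bound to $\{\hat x_i:i\in\hat S^*\}$, with $\sigma\asymp\sqrt K$, $\chi\asymp1$ and $\zeta\asymp\delta\to0$. After relabeling, the columns $\hat q_k=O'(1,\hat v_k')'$ of a matrix $\hat Q$ satisfy $\|\hat q_k-q_k\|\lesssim\delta$. Hence $\|\hat Q-Q\|\lesssim\sqrt K\delta$ and $\|\hat Q^{-1}\|\lesssim K^{-1/2}$. As $\hat w_i=\hat Q^{-1}\hat x_i$,
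\[
\|\hat w_i-w_i\|_1\le\sqrt K\,\|\hat Q^{-1}\|\,\|\hat x_i-x_i+(Q-\hat Q)w_i\|\lesssim\delta_i .
\]

\emph{Memberships.} Fix $k$, and put $u=\Xi q_k$ and $\hat u=\hat\Xi O\hat q_k$. Then $\hat u'L\hat u=\hat b(k)^{-2}$, while $u'L_0u=b(k)^{-2}$ because $B\Lambda B'=P$ has unit diagonal. We have $\|\hat u\|\lesssim\sqrt K$, $\|\hat u-u\|\lesssim\delta+\sqrt K\eps/\lambda\lesssim\delta$, and $\|L_0u\|=\|B^{-1}Pe_k\|/b(k)\lesssim1$. Therefore
\[
|\hat b(k)^{-2}-b(k)^{-2}|\le\|L-L_0\|\|\hat u\|^2+2\|L_0u\|\|\hat u-u\|+\|L_0\|\|\hat u-u\|^2\lesssim K\eps+\delta\lesssim\delta .
\]
It follows that the vector $(\hat w_i(k)/\hat b(k))_k$ is within $\ell^1$-distance $O(\delta_i)$ of $(w_i(k)/b(k))_k=\pi_i/(b'\pi_i)$. The latter is nonnegative and has $\ell^1$-norm $\asymp1$. Taking positive parts does not increase the distance, and normalizing multiplies it by at most a constant. Thus $\|\hat\pi_i-\pi_i\|_1\lesssim\delta_i$.

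For the expected loss, average the bounds $\delta_i\wedge1\le\sqrt\ell\,\tau_i$. The exceptional event contributes $o(n^{-3})$. This is negligible, since $\lambda\lesssim1$ and $\mu\asymp\E\bar d\le n$ give $\tau_i\gtrsim n^{-1/2}$. \qed

\section{A least-favorable hypercube: proof of Theorem~\ref{thm:LB}}

Here constants depend only on $a$. The assumptions give $K^3=o(\mu)$, $\mu\le n$, and $\theta_{\max}\le n\bth/\mu=o(n\bth/K)$.

\emph{Construction.} Order the nodes so that $\theta_1\le\cdots\le\theta_n$, and let $m=\lfloor an\rfloor$ and $r=\lfloor K/2\rfloor$. Nodes $i\le m$ have $\theta_i\le\bth/(1-a)$. They also have the largest $\tau_i$, so $\sum_{i\le m}\tau_i\ge m\,err_n(\theta)$. Make each node $j>m$ pure in the community $k\equiv j\pmod K$. For a small constant $\alpha\in(0,1]$ and $\sigma\in\{\pm1\}^{m\times r}$, complete $\Pi^\sigma$ by
\[
\pi_i=\frac1K\one_K+\frac{\alpha\tau_i}K\sum_{k=1}^r\sigma_{ik}(e_{2k-1}-e_{2k}),\qquad i\le m .
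\]
These are probability vectors with entries in $[0,2/K]$. Take $P=pI_K+(1-p)\one_K\one_K'$ with $p=\min\{4\beta_n,1-a\}$. Its entries lie in $[a,1]$.

\emph{Each $(\Pi^\sigma,P)$ belongs to $\mathcal Q_n(\theta)$.} Let $\mathcal C_k$ be the set of nodes $j>m$ in community $k$. If $f$ is increasing and $0\le f(t)\le t$, the sums $\sum_{j\in\mathcal C_k}f(\theta_j)$ differ from one another by at most $\theta_{\max}$. Together they make up at least a fraction $1-a$ of $\sum_jf(\theta_j)$. Apply this to $f(t)=t$ and to the convex function $f(t)=t^2/(t+\bth)$, for which $\sum_jf(\theta_j)\ge n\bth/2$. For large $n$,
\[
(1-2a)\frac{n\bth}K\le\sum_{j\in\mathcal C_k}\theta_j\le s_k\le(1+2a)\frac{n\bth}K,\qquad
\sum_{j\in\mathcal C_k}\frac{\theta_j^2}{\theta_j+\bth}\ge(1-2a)\frac{n\bth}{2K}.
\]
As $|\mathcal C_k|\le n/K+1$, Condition~\ref{cond}(d) holds with $c_4=1/2$.

Put $\rho=1-p(1/2-a)\le1$. From $\E d_i\le\theta_i[(1-p)n\bth+p\max_ks_k]$ and $\E d_i\ge a\theta_i(n\bth-\theta_{\max})$ we get
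\[
a(\mu_i+\mu)/2\le\E h_i\le\rho(\mu_i+\mu).
\]
The $k$th row sum of $G$ is thus at most $2Ks_k/(an\bth)\le3/a$. Keeping only the nodes $j>m$ in $G$ gives $G\succeq\frac{1-2a}{2\rho}I_K\succeq\frac14I_K$. This proves (a).

Since $P\succeq pI_K$, all eigenvalues of $PG$ are at least $p(1-2a)/(2\rho)$. If $p=4\beta_n$, this is at least $\beta_n$. If $p=1-a$, it is at least $(1-3a)/(1+3a)\ge\beta_n$.

The matrix $PG$ is similar to $pG+(1-p)G^{1/2}\one_K\one_K'G^{1/2}$, so $\lambda_2(PG)\le p\|G\|$ by interlacing. Also $PG\ge G$ entry-wise, so $\lambda_1(PG)\ge\|G\|$. This proves (b). Finally, $\eta_1$ is positive by Perron's theorem and proportional to $P(G\eta_1)$. The ratio of any two of its entries is therefore at least $a$, which proves (c).

\emph{No sign can be estimated well.} Flipping $\sigma_{ik}$ changes only the edge probabilities at node $i$. It changes $\Omega_{ij}$ by
\[
\pm\,2\alpha p\,\tau_i\theta_i\theta_j\,[\pi_j(2k-1)-\pi_j(2k)]/K .
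\]
These probabilities lie in $[a\theta_i\theta_j,1-a]$. The Kullback--Leibler divergence between Bernoulli laws with means $x$ and $y$ is at most $(x-y)^2/(y(1-y))$. Hence the divergence between the two laws of $A$ is
\[
\lesssim\frac{\alpha^2\beta_n^2\tau_i^2\theta_i}{K^2}(s_{2k-1}+s_{2k})
\lesssim\frac{\alpha^2\beta_n^2\tau_i^2\mu_i}{K^3}\lesssim\alpha^2,
\]
where the last step uses $\mu_i\le2\mu$. Choose $\alpha$ so that the divergence is at most $1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$. If $\sigma$ is uniform, every estimator of $\sigma_{ik}$ therefore errs with probability at least $1/4$.

\emph{From signs to the loss.} In $\mathcal L(\Pi^{\tilde\sigma},\Pi^\sigma)$ the identity permutation is optimal. Indeed, a permutation that moves $u$ labels adds at least $2u\lfloor(n-m)/K\rfloor$ to the total error of the nodes $j>m$, and saves at most $2um/K$ on the others. So
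\[
\mathcal L(\Pi^{\tilde\sigma},\Pi^\sigma)=\frac{4\alpha}{nK}\sum_{i\le m}\sum_{k\le r}\tau_i\,1\{\tilde\sigma_{ik}\ne\sigma_{ik}\}.
\]
Given an estimator $\hat\Pi$, let $\hat\sigma$ minimize $\mathcal L(\hat\Pi,\Pi^{\hat\sigma})$. The triangle inequality gives $\mathcal L(\Pi^{\hat\sigma},\Pi^\sigma)\le2\mathcal L(\hat\Pi,\Pi^\sigma)$. Averaging over a uniform $\sigma$,
\[
\max_\sigma\E\mathcal L(\hat\Pi,\Pi^\sigma)\ge\frac{\alpha r}{2nK}\sum_{i\le m}\tau_i\gtrsim err_n(\theta).
\]
This proves the theorem. \qed

\end{document}
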